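\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf A short construction of the multidimensional shock wave
for a scalar conservation law with smooth initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Yin and Zhu on the birth of a
shock for $\p_tu+\p_xF(u)+\p_yG(u)=0$, with $C^5$ fluxes and $C^4$ data satisfying
the generic nondegenerate condition. All of its conclusions are obtained: an
entropic shock surface $\Sigma$ issues from the blowup curve $\Gamma$, it is $C^2$
up to $\Gamma$, and the solution obeys precise pointwise estimates near $\Gamma$.
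We use as coordinates the jump of the solution and the signed area which the shock
cuts from the multivalued profile. The equal-area rule fails in several dimensions,
but the area satisfies an exact transport identity which takes its place. The only
tools are Taylor's formula and the implicit function theorem.
\end{abstract}

\begin{quote}
{\bf Keywords:} Scalar conservation law, shock formation, blowup curve,
Rankine--Hugoniot condition, equal-area rule.

{\bf Mathematics Subject Classification:} 35L65, 35L67
\end{quote}

\section{Introduction}

\subsection{The problem and the main theorem}

We consider the Cauchy problem
\begin{equation}\label{CL}
\p_tu+\p_xF(u)+\p_yG(u)=0,\qquad u(0,x,y)=u_0(x,y),
\end{equation}
with $F,G\in C^5$ and $u_0\in C^4(\R^2)$. Put
\[
f=F',\quad g=G',\quad \phi=f(u_0),\quad \psi=g(u_0),\quad H=\p_\xi\phi+\p_\eta\psi .
\]
A classical solution takes the value $u_0(\xi,\eta)$ on the characteristic
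\begin{equation}\label{char}
x=\xi+t\phi(\xi,\eta),\qquad y=\eta+t\psi(\xi,\eta),
\end{equation}
and we call $(\xi,\eta)$ the \emph{foot} of this line. The Jacobian of \eqref{char}
is $1+tH$. We assume the generic nondegenerate condition in the normalized form
\begin{equation}\label{GNC}
\begin{gathered}
H(0,0)=\min H=-1,\qquad \nabla^2H(0,0)\ \text{is positive definite},\\
\phi(0,0)=\psi(0,0)=0,\qquad \p_\xi\phi(0,0)\ne0 .
\end{gathered}
\end{equation}
The gradient of $u$ then blows up at $(t,x,y)=(1,0,0)$.

The \emph{blowup curve} $\Gamma$ is the edge of the envelope of the characteristics.
As in \cite[Section 2]{YZ}, it consists of the points $(t,x,y)$ near $(1,0,0)$ having
a foot near the origin at which both $1+tH$ and its derivative along the curve
$\{(\xi,\eta):\eta+t\psi(\xi,\eta)=y\}$ vanish. A star on $\phi$, $\psi$ or their
derivatives denotes the value at this foot. We call $\Gamma$ \emph{space-like} if
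$|(dx,dy)|>c\,|dt|$ along it, where $c$ bounds the characteristic speed
$|(f(u),g(u))|$ near the blowup point.

Let $u_-$ and $u_+$ be the traces of $u$ on a surface $x=\vp(t,y)$ from the sides
$x<\vp$ and $x>\vp$, and let $[u]=u_+-u_-$. The Rankine--Hugoniot condition and the
entropy condition are
\begin{gather}
\p_t\vp\,[u]-[F(u)]+\p_y\vp\,[G(u)]=0,\label{RH}\\
f(u_+)-g(u_+)\p_y\vp<\p_t\vp<f(u_-)-g(u_-)\p_y\vp .\label{EC}
\end{gather}

\begin{theorem}[Yin and Zhu \cite{YZ}]\label{main}
Assume \eqref{GNC}. The classical solution of \eqref{CL} has a continuation $u$ to a
neighbourhood $U$ of $(1,0,0)$, in which the following hold.

\noindent (1) The blowup curve is a space-like $C^2$ curve
$\Gamma$: $t=T^*(y)\ge1$, $x=x^*(y)$, with $(T^*(0),x^*(0))=(1,0)$. There is a surface
\[
\Sigma:\ x=\vp(t,y),\quad t\ge T^*(y),\qquad\text{with}\quad \vp(T^*(y),y)=x^*(y),
\]
such that $u$ solves the equation in $U\setminus\Sigma$, and \eqref{RH} and \eqref{EC}
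hold on $\Sigma\setminus\Gamma$.

\noindent (2) $\vp$ is $C^2$ up to and including $t=T^*(y)$, and
$u\in C^4(U\setminus\Sigma)$.

\noindent (3) Set
\[
\sigma(y)=\phi^*+\psi^*\frac{\p_\eta\phi^*}{\p_\xi\phi^*},\qquad
d=|t-T^*(y)|^{\frac12}+\bigl|x-x^*(y)-\sigma(y)(t-T^*(y))\bigr|^{\frac13}.
\]
The vector $(1,\sigma,0)$ is tangent to $\Sigma$ along $\Gamma$, the function $u$
extends continuously to $\Gamma$, and in $U\setminus\Sigma$
\begin{gather}
|u(t,x,y)-u(T^*(y),x^*(y),y)|\le Cd,\label{e0}\\
C^{-1}d^{-2}\le|\nabla_{t,x,y}u|\le Cd^{-2},\label{e1}\\
|\p_tu+\sigma(y)\p_xu|\le Cd^{-1}.\label{e2}
\end{gather}
\end{theorem}

\subsection{Remarks and outline of the proof}

\begin{remark}
This statement contains \cite[Theorem 1.1]{YZ}. The hypotheses there include
$\nabla^2H(0,0)=6I$ and $\p_\xi\phi(0,0)\le-\frac12$, and they imply \eqref{GNC}. The
conclusions there concern the points with $|x|,|y|<\delta$ and
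$1-\varepsilon<t<T^*(y)+\varepsilon$, which lie in $U$ when $\varepsilon$ and $\delta$
are small. The lower bound in \eqref{e1} is a small addition.
\end{remark}

\begin{remark}
The proof applies unchanged in $n$ space dimensions, a case announced in
\cite[Remark 1.1]{YZ}. One takes $y$, $\eta$, $g$ and $\psi$ in $\R^{n-1}$ and reads
expressions such as $g\,\p_y\vp$ as scalar products.
\end{remark}

\begin{remark}
We shall find that $u_-<u_+$ and that $F-\p_y\vp\,G$ is strictly concave on
$[u_-,u_+]$. So the jump also satisfies the chord condition, which expresses the full
family of convex entropy inequalities (see \cite{Hor}).
\end{remark}

We now turn to earlier work. In one space dimension the shock issuing from a
nondegenerate blowup point is described by Lebaud \cite{Le}, and degenerate points are
treated in \cite{YZ1}. In several dimensions, Guckenheimer \cite{Gu} studied the
problem geometrically, and Nakane \cite{Na} constructed the shock surface for
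$C^\infty$ data by means of the singularity theory of smooth maps and stable manifold
theory. (These two papers are cited from memory, and we have not compared their proofs
with ours in detail.) Theorem \ref{main}, with $C^4$ data and with regularity and
estimates up to $\Gamma$, is due to Yin and Zhu \cite{YZ}. They expand the envelope and
the inverse branches of \eqref{char} in fractional powers and insert the expansions
into \eqref{RH}. After checking that a singular term cancels, they solve the
characteristic equations of \eqref{RH} by iteration. Their estimates require three
further asymptotic lemmas and a covering argument.

Our proof also follows the characteristics of \eqref{RH}. It needs no expansion of the
envelope or of the branches, no normal form and no invariant manifold theorem. We write
the multivalued solution as an explicit graph $x=X(t,y,v)$, where $v$ is the value of
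$u$. A possible shock point is a pair $u_\pm=m\pm r$ with $X(t,y,u_\pm)=x$, and it cuts
off the signed area
\[
A=\int_{u_-}^{u_+}\bigl(x-X(t,y,v)\bigr)\,dv .
\]
The main observation is that along a characteristic of \eqref{RH}
\begin{equation}\label{key}
\frac{dA}{dt}=\int_{u_-}^{u_+}\Bigl(g(v)-\frac{[G(u)]}{[u]}\Bigr)\,\p_yX(t,y,v)\,dv ,
\end{equation}
and that the right side is $r^3$ times a $C^2$ function. In the coordinates
$(y,A/r^4,r)$, the shock surface then comes from one application of the implicit
function theorem. The estimates \eqref{e0}--\eqref{e2} all follow from one Taylor
formula for $\p_vX$.

Several ingredients are borrowed. For $G=0$, \eqref{key} is the classical equal-area
rule \cite{Wh,MN}. The linear transport of the graph of a multivalued solution is the
basis of \cite{Br}. The midpoint and the signed size of a jump serve as coordinates in
\cite{IMPP}. Lemma \ref{ode} combines a weighted integral equation, as in the appendix
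of \cite{YZ}, with Robbin's rescaling argument \cite{Ro}.

Section 2 constructs $\Gamma$ and $\Sigma$. Section 3 defines $u$, estimates it and
finishes the proof of Theorem \ref{main}. Two calculus lemmas are proved in the
Appendix.

\section{Construction of $\Gamma$ and of the shock surface $\Sigma$}

All statements are local, and neighbourhoods are shrunk without comment. Letter
subscripts denote partial derivatives. We often use the following fact: if $h\in C^k$
vanishes on $r=0$, then
\begin{equation}\label{had}
h/r=\int_0^1h_r(\,\cdot\,,sr)\,ds\quad\text{is $C^{k-1}$ and equals $h_r$ on $r=0$.}
\end{equation}

An invertible affine change of the unknown $u$ alters neither $\phi,\psi,H$ nor the
assertions of the theorem. Since $\phi_\xi=f'(u_0)\p_\xi u_0\neq0$ at the origin, we may
assume $u_0(0,0)=0$ and $\p_\xi u_0(0,0)>0$. Then $f(0)=g(0)=0$, and $u_0(\xi,\eta)=v$
is locally equivalent to $\xi=a(v,\eta)$, where $a\in C^4$ and
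\[
a_v=1/\p_\xi u_0>0,\qquad a_\eta=-\p_\eta u_0/\p_\xi u_0=-\phi_\eta/\phi_\xi .
\]
A characteristic with foot near the origin therefore carries the value $v$ to
$(t,x,y)$ exactly when
\begin{equation}\label{X}
x=X(t,y,v):=tf(v)+a\bigl(v,\,y-tg(v)\bigr).
\end{equation}
Its foot is $\eta=y-tg(v)$, $\xi=a(v,\eta)$. The function $X$ is $C^4$ near
$(t,y,v)=(1,0,0)$, and differentiation gives
\begin{equation}\label{tr}
X_t+g(v)X_y=f(v),\qquad X_v=a_v\,\bigl(1+tH(\xi,\eta)\bigr).
\end{equation}

\begin{lemma}\label{jet}
After multiplying $u$ by a positive constant, there is $\alpha>0$ such that
\[
X=X_v=X_{vv}=0,\qquad X_{tv}=-\alpha,\qquad X_{vvv}=6\alpha\qquad\text{at }(1,0,0).
\]
\end{lemma}

\begin{proof}
At this point $X=0$, $1+tH=0$ and $\nabla H=0$. So \eqref{tr} gives $X_v=X_{vv}=0$,
$X_{tv}=-a_v<0$ and $X_{vvv}=a_v\nabla^2H(e,e)$, where $e=\p_v(\xi,\eta)$. Since
$\nabla u_0\cdot e=1$, we have $e\ne0$ and $X_{vvv}>0$. The substitution $v=c\tilde v$
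multiplies $X_{tv}$ by $c$ and $X_{vvv}$ by $c^3$, so their ratio can be normalized.
\end{proof}

For small $m$ and $r$, of either sign, put $u_\pm=m\pm r$. Write
$\av{h}=\frac12\int_{-1}^1h\,d\theta$, where $h$ is evaluated at $v=m+r\theta$, and
define
\[
\bar f=\av f,\qquad \bar g=\av g,\qquad P=\av{X_v},\qquad W=\av{(1-\theta^2)X_{vv}}.
\]
These functions of $(t,y,m,r)$ are even in $r$. We have $\bar f,\bar g\in C^4$,
$P\in C^3$ and $W\in C^2$. For $r\ne0$, $\bar f=[F(u)]/[u]$ and $\bar g=[G(u)]/[u]$.
Moreover
\begin{equation}\label{jump}
X(t,y,u_+)-X(t,y,u_-)=2rP .
\end{equation}
When $P=0$, we let $x$ be the common value of $X(t,y,u_\pm)$. Differentiating
\eqref{jump} in $r$ and in $m$, we find
\begin{equation}\label{b}
X_v(t,y,u_\pm)=rb_\pm\quad\text{on }P=0,\qquad\text{where } b_\pm:=P_r\pm P_m\in C^2 .
\end{equation}
Also on $P=0$, two integrations by parts give
\begin{equation}\label{area}
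A:=\int_{u_-}^{u_+}(x-X)\,dv=\frac12\int_{u_-}^{u_+}(v-u_-)(u_+-v)X_{vv}\,dv=r^3W .
\end{equation}
The next lemma introduces the coordinate $\omega=A/r^4$ and produces $\Gamma$ at the
same time.

\begin{lemma}\label{coord}
Near $(y,\omega,r)=0$ and $(t,m)=(1,0)$, the equations
\begin{equation}\label{PW}
P=0,\qquad W=r\omega
\end{equation}
define $C^2$ functions $t=T(y,\omega,r)$ and $m=M(y,\omega,r)$. On $r=0$ they reduce to
functions $T^*(y)$ and $v^*(y)$ of $y$ alone, and $T_r=M_r=0$ on $r=\omega=0$. The
blowup curve is $t=T^*(y)\ge1$, $x=x^*(y):=X(T^*(y),y,v^*(y))$. It is space-like, and
\begin{equation}\label{onG}
X_v=X_{vv}=0,\qquad X_t=\sigma(y)\qquad\text{at }(T^*(y),y,v^*(y)).
\end{equation}
\end{lemma}

\begin{proof}
On $r=0$ we have $P=X_v$ and $W=\frac23X_{vv}$. By Lemma \ref{jet}, the determinant of
$\p(P,W)/\p(t,m)$ at the base point is $-4\alpha^2$, so the implicit function theorem
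applies. On $r=0$ the equations read $X_v=X_{vv}=0$ and do not involve $\omega$. Since
$P_r=W_r=0$ there, differentiating \eqref{PW} in $r$ gives $T_r=M_r=0$ on $r=\omega=0$.

For fixed $(t,y)$, $v$ is a regular parameter on the curve $\eta+t\psi=y$. So by
\eqref{tr}, the equations $X_v=X_{vv}=0$ are those that define $\Gamma$. At these points
$X_t=f-ga_\eta=\sigma$. Finally $1+T^*H=0$ and $H\ge-1$ give $T^*\ge1=T^*(0)$. Hence
$dT^*/dy\to0$ as $y\to0$, and $\Gamma$ is space-like near $y=0$.
\end{proof}

Condition \eqref{RH} says that the surface $x=\vp(t,y)$ is tangent to the vector field
\[
D=\p_t+\bar f\,\p_x+\bar g\,\p_y .
\]
We compute this field in the new coordinates.

\begin{lemma}\label{field}
For $r\ne0$, the map $(y,\omega,r)\mapsto(t,x,y)$ is a local $C^2$ diffeomorphism, and
\begin{equation}\label{D}
Dy=\bar g,\qquad D(r^4\omega)=r^3K,\qquad Dr=1/L .
\end{equation}
Here $\bar g$, $K$ and $L$ are $C^2$ functions of $(y,\omega,r)$ in a full
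neighbourhood of the origin, and $L=0$ on $r=0$.
\end{lemma}

\begin{proof}
Regard $b_\pm$ as functions of $(y,\omega,r)$. They vanish on $r=0$, where $P_r=0$ and
$P_m=X_{vv}=0$. At the origin $T_r=M_r=0$, so there
\begin{equation}\label{br}
\p_rb_\pm=P_{rr}\pm P_{mr}=\av{\theta^2\pm\theta}\,X_{vvv}=2\alpha .
\end{equation}
Thus $b_\pm\ne0$ for $r\ne0$, and by \eqref{b}, $u_\pm$ are simple roots of
$X(t,y,\cdot)=x$. They are therefore locally $C^4$ functions of $(t,x,y)$. From them we
recover $m$, $r$ and $\omega=W/r$. So the map has a local $C^2$ left inverse, which
proves the first assertion.

For fixed $v$, \eqref{tr} gives
\[
N(v):=D\bigl(x-X(t,y,v)\bigr)=\bar f-X_t-\bar gX_y
=\bar f-f(v)+\bigl(g(v)-\bar g\bigr)X_y .
\]
The integrand $x-X$ of $A=r^4\omega$ vanishes at both endpoints. Hence
\[
D(r^4\omega)=\int_{u_-}^{u_+}N(v)\,dv=2r\av{(g-\bar g)X_y},
\]
which is \eqref{key}. Since $\av{g-\bar g}=0$, the right side equals $r^3K$ with
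\[
K=2\Bigl\langle\frac{g-\bar g}{r}\cdot\frac{X_y-X_y|_{v=m}}{r}\Bigr\rangle .
\]
Both numerators are $C^3$ in $(t,y,m,r,\theta)$ and vanish on $r=0$. So $K\in C^2$ by
\eqref{had}.

Likewise $N(u_\pm)$ is $C^3$ in $(t,y,m,r)$ and vanishes on $r=0$, so
$n_\pm=N(u_\pm)/r$ is $C^2$. At the origin $\bar f_r=\bar g_r=\bar g=0$, and hence
$n_\pm=\mp X_{tv}=\pm\alpha$ there. Applying $D$ to $x=X(t,y,u_\pm)$ and using \eqref{b}
gives $Du_\pm=n_\pm/b_\pm$. Therefore $Dr=\frac12(Du_+-Du_-)=1/L$ with
\[
L=\frac{2\,b_+b_-}{n_+b_--n_-b_+}.
\]
The two factors $b_\pm$ and the denominator are $C^2$ in $(y,\omega,r)$ and vanish on
$r=0$. By \eqref{br}, the $r$-derivative of the denominator at the origin is
$4\alpha^2\neq0$. Lemma \ref{div} now shows that $L$ is $C^2$ and vanishes on $r=0$.
\end{proof}

\begin{lemma}\label{shock}
For $(t,y)$ near $(1,0)$ with $t\ge T^*(y)$, there are continuous functions $u_\pm(t,y)$
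and $\vp(t,y)=X(t,y,u_\pm(t,y))$ such that

\noindent (1) $u_\pm-v^*(y)=\pm(1+o(1))\sqrt{t-T^*(y)}$ as $(t,y)\to(1,0)$;

\noindent (2) $\vp$ is $C^2$ up to $t=T^*(y)$, where $\vp=x^*(y)$ and $\vp_t=\sigma(y)$;

\noindent (3) \eqref{RH} and \eqref{EC} hold for $t>T^*(y)$.
\end{lemma}

\begin{proof}
By \eqref{D}, the integral curves of $D$, parametrized by $r$, solve
\[
\frac{dy}{dr}=\bar gL,\qquad \frac{d}{dr}(r^4\omega)=r^3KL .
\]
Lemma \ref{ode} gives a $C^2$ graph $\omega=\Lambda(y,r)$, with $\Lambda(y,0)=0$, which
is tangent to $D$ for $r\neq0$. We shall take for $\Sigma$ the image of its half
$r\ge0$.

(1) On the graph, $t$ and $m$ are $C^2$ functions of $(y,r)$. By Lemma \ref{coord},
\[
t=T^*(y),\qquad m=v^*(y),\qquad t_r=m_r=0\qquad\text{on }r=0 .
\]
Differentiate $P=0$ twice in $r$. At the origin $P_t=-\alpha$, $P_m=0$ and
$P_{rr}=2\alpha$, so $t_{rr}(0,0)=2$. Thus
\begin{equation}\label{tm}
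t-T^*(y)=(1+o(1))r^2,\qquad m-v^*(y)=O(r^2),
\end{equation}
and $t_r/r$ is continuous and positive. It follows that $(y,r)\mapsto(t,y)$ is, near the
origin, a homeomorphism from $\{r\ge0\}$ onto $\{t\ge T^*(y)\}$, and a $C^2$
diffeomorphism for $r>0$. This makes $u_\pm=m\pm r$ and $\vp=X(t,y,u_\pm)$ functions of
$(t,y)$, and \eqref{tm} gives (1).

(2) Let $\nabla$ be the gradient in $(t,y)$. For a function $h(y,r)$ and $r>0$,
\begin{equation}\label{grad}
\nabla h=(0,h_y)+\frac{h_r}{t_r}\,(1,-t_y).
\end{equation}
Let $\mathcal E$ be the class of $C^2$ functions $h(y,r)$ with $h_r(y,0)=0$. We claim
that
\begin{equation}\label{claim}
\text{if $h\in\mathcal E$, then $\nabla h$ and $r^2\nabla^2h$ extend continuously to $r=0$.}
\end{equation}
Indeed, $h_r/r$ and $r/t_r$ are continuous. So \eqref{grad} shows that $\nabla h$ is
continuous, and also that $r\nabla$ maps $C^1$ functions of $(y,r)$ to continuous ones.
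By Lemma \ref{div} with $k=1$, the function $rh_r/t_r$ is $C^1$ in $(y,r)$, and hence so
is $r\nabla h$. Therefore
$r^2\nabla^2h=r\nabla(r\nabla h)-(r\nabla r)\otimes\nabla h$ is continuous, as claimed.

Now differentiate $\vp=X(t,y,m\pm r)$, use \eqref{b}, and average over the two signs:
\begin{equation}\label{dphi}
\nabla\vp=B+rP_r\,\nabla m+\tfrac12P_m\,\nabla(r^2),\qquad
B=\tfrac12\sum_\pm(X_t,X_y)(t,y,m\pm r).
\end{equation}
Each of $B$, $rP_r$, $P_m$, $m$ and $r^2$ is a $C^2$ function of $(t,y,m,r)$ that is even
in $r$. Since $t_r=m_r=0$ on $r=0$, their restrictions to the graph lie in $\mathcal E$.
The restrictions of $rP_r$ and $P_m$ also vanish on $r=0$, so by Taylor's formula each
is $r^2$ times a continuous function. By \eqref{claim}, the right side of \eqref{dphi}
and its gradient extend continuously to $r=0$. Thus $\vp$ is $C^2$ up to $t=T^*(y)$.
There $\vp=x^*$ and $\nabla\vp=(X_t,X_y)$, so $\vp_t=\sigma$ by \eqref{onG}.

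(3) Tangency to $D$ means $\vp_t=\bar f-\bar g\vp_y$, which is \eqref{RH}. In other
words, $\vp_t$ is the mean of $\Psi(v)=f(v)-g(v)\vp_y$ over $[u_-,u_+]$. At
$(t,y,v)=(1,0,0)$ we have $\vp_y=X_y$, so the $v$-derivative of the first identity in
\eqref{tr} gives $\Psi'=f'-g'X_y=X_{tv}=-\alpha$. By continuity, $\Psi$ is strictly
decreasing on $[u_-,u_+]$. Hence $\Psi(u_+)<\vp_t<\Psi(u_-)$, which is \eqref{EC}.
\end{proof}

\section{The solution near $\Gamma$ and proof of Theorem \ref{main}}

Put $\tau=t-T^*(y)$ and $z=v-v^*(y)$. We discard the part of the graph $x=X(t,y,v)$ on
which $\tau>0$ and $u_-(t,y)<v<u_+(t,y)$, and call the remaining points $(t,y,v)$
\emph{admissible}. The sign $\asymp$ means that each side is at most a constant times
the other.

\begin{lemma}\label{est}
At admissible points near $(1,0,0)$, with $d$ evaluated at $x=X(t,y,v)$,
\[
X_v\asymp|\tau|+z^2\asymp d^2 .
\]
\end{lemma}

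\begin{proof}
Apply the mean value theorem to $X_v$ in $t$, and then Taylor's formula in $v$ at
$(T^*(y),y,v^*(y))$. By \eqref{onG} and Lemma \ref{jet}, at every point near $(1,0,0)$,
\begin{equation}\label{tay}
X_v=\alpha\bigl\{(3+o(1))z^2-(1+o(1))\tau\bigr\},
\end{equation}
where $o(1)\to0$ as $(t,y,v)\to(1,0,0)$. By Lemma \ref{shock}(1), admissible points
satisfy $\tau\le2z^2$. This implies $3z^2-\tau\ge\frac13(|\tau|+z^2)$, and the first
relation follows.

Next, $X(t,y,v^*)=x^*+\sigma\tau+O(\tau^2)$ by \eqref{onG}. Integrating \eqref{tay} from
$v^*$ to $v$, we get
\[
X-x^*-\sigma\tau=\alpha(1+o(1))z^3+O\bigl(|\tau||z|+\tau^2\bigr).
\]
Since $|\tau||z|\le\kappa|z|^3+C_\kappa|\tau|^{3/2}$ for every $\kappa>0$, it follows that
\[
|X-x^*-\sigma\tau|+|\tau|^{3/2}\asymp|z|^3+|\tau|^{3/2}.
\]
This is the second relation.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $\rho>0$ so that Lemma \ref{est} holds for $|t-1|,|y|,|v|\le\rho$. At $(t,y)=(1,0)$
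every $v$ is admissible, so $X(1,0,-\rho)<0<X(1,0,\rho)$. Choose an open box $U$ centred
at $(1,0,0)$ so small that all the preceding lemmas apply, that
$X(t,y,-\rho)<x<X(t,y,\rho)$ in $U$, and that $|u_\pm|<\rho$ in $U$ when $\tau\ge0$.

By Lemma \ref{est}, $X(t,y,\cdot)$ is strictly increasing on $[-\rho,\rho]$ if
$\tau\le0$. If $\tau>0$, it is strictly increasing on $[-\rho,u_-]$ and on $[u_+,\rho]$,
and it equals $\vp$ at both $u_-$ and $u_+$. So for each $(t,x,y)\in U\setminus\Sigma$
the equation $X(t,y,v)=x$ has exactly one admissible root $v\in(-\rho,\rho)$. We define
$u(t,x,y)$ to be this root. Its traces on $\Sigma\setminus\Gamma$ from $x<\vp$ and
$x>\vp$ are $u_-$ and $u_+$. By \eqref{X}, $u$ is the value carried by a characteristic
through $(t,x,y)$, so it agrees with the classical solution for $t<1$.

The point $(t,y,u)$ lies outside the closed set $\{\tau\ge0,\ u_-\le v\le u_+\}$. Hence
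$X_v>0$ there, and all nearby points are admissible. The implicit function theorem gives
$u\in C^4(U\setminus\Sigma)$ and
\begin{equation}\label{du}
(\p_tu,\p_xu,\p_yu)=\frac{(-X_t,\,1,\,-X_y)}{X_v}.
\end{equation}
By \eqref{tr}, $\p_tu+f(u)\p_xu+g(u)\p_yu=0$. Together with Lemmas \ref{coord} and
\ref{shock}, this proves (1), (2) and the tangency of $(1,\sigma,0)$.

Lemma \ref{est} gives $|u-v^*(y)|=|z|\le Cd$. So $u$ extends continuously to $\Gamma$
with value $v^*(y)$, and \eqref{e0} holds. Estimate \eqref{e1} follows from \eqref{du}
and $X_v\asymp d^2$. Finally, by \eqref{du} and \eqref{onG},
\[
|\p_tu+\sigma\p_xu|=\frac{|X_t(T^*,y,v^*)-X_t(t,y,u)|}{X_v}
\le C\,\frac{|\tau|+|z|}{d^2}\le\frac Cd ,
\]
which is \eqref{e2}.
\end{proof}

\section{Appendix}

Division by $r$ costs one derivative in \eqref{had}. The first lemma shows that a second
vanishing factor restores it. This is why $C^4$ data suffice.

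\begin{lemma}\label{div}
Let $k\ge1$, and let $h_1,h_2,h_3$ be $C^k$ functions of $(w,r)\in\R^n\times\R$ near the
origin which vanish on $r=0$. If $\p_rh_3(0)\ne0$, then $h_1h_2/h_3$, extended by zero
on $r=0$, is $C^k$ near the origin.
\end{lemma}

\begin{proof}
Using $(w,h_3)$ as $C^k$ coordinates, we may assume $h_3=r$. The function $\ell=h_2/r$
is $C^{k-1}$ by \eqref{had}, and it is $C^k$ for $r\ne0$. Let $\p^\nu$ be a derivative of
order $k$. Leibniz's rule for $h_2=r\ell$ shows that $r\,\p^\nu\ell$ extends continuously
to $r=0$. By the same rule, $\p^\nu(h_1\ell)$ equals $(h_1/r)\,r\,\p^\nu\ell$ plus terms
with at most $k-1$ derivatives on $\ell$. So it also extends continuously. By the mean
value theorem, a $C^{k-1}$ function whose derivatives of order $k$ extend continuously
across a hyperplane is $C^k$.
\end{proof}

For the second lemma we use the implicit function theorem in Banach spaces
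\cite[Chapter X]{Di}, in the following form. Let $\mathcal T(w,\mu)$ be $C^2$ near
$(0,0)$, with $\mathcal T(0,0)=0$ and $\p_w\mathcal T(0,0)=0$. Then there is a ball about
$0$ in which $w=\mathcal T(w,\mu)$ has exactly one solution for each small $\mu$, and
this solution is $C^2$ in $\mu$.

\begin{lemma}\label{ode}
Let $p,q$ be $C^2$ functions of $(y,\omega,r)$ near the origin, with $q=0$ on $r=0$.
There is a $C^2$ function $\Lambda(y,r)$ near $(0,0)$, with $\Lambda(y,0)=0$, whose graph
$\omega=\Lambda(y,r)$ is tangent for $r\ne0$ to the solution curves of
\begin{equation}\label{sys}
\frac{dy}{dr}=p,\qquad \frac{d}{dr}(r^4\omega)=r^3q .
\end{equation}
\end{lemma}

\begin{proof}
Treat $(y,r)$ as parameters. We seek $Y,Z\in C([0,1])$ such that, with
$\gamma(s)=(Y(s),Z(s),rs)$,
\begin{equation}\label{fix}
Y(s)=y-r\int_s^1p(\gamma(\theta))\,d\theta,\qquad
Z(s)=\int_0^1\theta^3q(\gamma(s\theta))\,d\theta .
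\end{equation}
The maps $\gamma\mapsto p\circ\gamma$ and $\gamma\mapsto q\circ\gamma$ are $C^2$ in the
supremum norm, because the second derivatives of $p$ and $q$ are uniformly continuous
near the origin. The integrals are bounded linear operators. So the right side of
\eqref{fix} is $C^2$ in $(Y,Z,y,r)$. For $r=0$ it equals $(y,0)$, whatever $(Y,Z)$ is.
Hence \eqref{fix} has a unique small solution, which is $C^2$ in $(y,r)$. Define
$\Lambda(y,r)=Z(1)$. Then $\Lambda\in C^2$ and $\Lambda(y,0)=0$.

The second equation gives $s^4Z(s)=\int_0^s\theta^3q(\gamma(\theta))\,d\theta$. So for
$r\ne0$, the arc $\gamma((0,1])$ is a solution curve of \eqref{sys} ending at
$(y,\Lambda(y,r),r)$. For $0<\lambda\le1$, the pair $(Y(\lambda s),Z(\lambda s))$ solves
\eqref{fix} with the parameters $(Y(\lambda),\lambda r)$, which are small when $(y,r)$
is small. Uniqueness gives $Z(\lambda)=\Lambda(Y(\lambda),\lambda r)$. Thus the arc lies
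in the graph, and the tangency follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} Y. Brenier, \textit{Averaged multivalued solutions for scalar conservation
laws}. SIAM J. Numer. Anal. 21 (1984), 1013--1037.

\bibitem{Di} J. Dieudonn\'e, \textit{Foundations of modern analysis}. Academic Press,
New York, 1960.

\bibitem{Gu} J. Guckenheimer, \textit{Solving a single conservation law}. Dynamical
systems, Warwick 1974, Lecture Notes in Math. 468, Springer, Berlin, 1975, 108--134.

\bibitem{Hor} L. H\"ormander, \textit{Lectures on nonlinear hyperbolic differential
equations}. Springer, Berlin, 1997.

\bibitem{IMPP} E. L. Isaacson, D. Marchesin, C. F. Palmeira, B. J. Plohr, \textit{A global
formalism for nonlinear waves in conservation laws}. Comm. Math. Phys. 146 (1992),
505--552.

\bibitem{Le} M. P. Lebaud, \textit{Description de la formation d'un choc dans le
$p$-syst\`eme}. J. Math. Pures Appl. (9) 73 (1994), 523--565.

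\bibitem{MN} G. McGregor, J.-C. Nave, \textit{A parametric interpolation framework for 1D
scalar conservation laws using the equal area principle}. arXiv:1704.00796 (2017).

\bibitem{Na} S. Nakane, \textit{Formation of shocks for a single conservation law}.
SIAM J. Math. Anal. 19 (1988), 1391--1408.

\bibitem{Ro} J. W. Robbin, \textit{On the existence theorem for differential equations}.
Proc. Amer. Math. Soc. 19 (1968), 1005--1006.

\bibitem{Wh} G. B. Whitham, \textit{Linear and nonlinear waves}. Wiley, New York, 1974.

\bibitem{YZ} Yin Huicheng, Zhu Lu, \textit{Formation and construction of a
multidimensional shock wave for the first order hyperbolic conservation law with smooth
initial data}. arXiv:2103.12230 (2021).

\bibitem{YZ1} Yin Huicheng, Zhu Lu, \textit{The shock formation and optimal regularities
of the resulting shock curves for 1D scalar conservation laws}. Nonlinearity 35 (2022),
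954--997.

\end{thebibliography}
\end{document}
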